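# Derived Categories of Kähler Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a complex reductive group act holomorphically on a Kähler manifold with proper moment map. The manifold need not be compact or algebraic, and the quotient may be singular. We prove that the derived category of coherent analytic sheaves on the quotient stack is equivalent to a subcategory of the equivariant derived category of the manifold, defined by bounds on weights. In particular, every equivariant coherent sheaf on the semistable set extends, and every coherent cohomology group of the quotient is the invariant part of a cohomology group of the manifold. For algebraic varieties the theorem is due to Halpern-Leistner and to Ballard, Favero and Katzarkov. Our proof is by descent from linear $\mathbb C^\times$-actions. We deduce categorical forms of holomorphic Morse theory, of wall-crossing and of the gluing formula for symplectic cuts.

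## 1. Introduction

Let $K$ be a compact connected Lie group with complexification $G$. Suppose that $G$ acts holomorphically on a Kähler manifold $X$ and that the $K$-action is Hamiltonian, with proper moment map $\mu$. A point is *semistable* if the closure of its $G$-orbit meets $\mu^{-1}(0)$. These points form an open set $X^{ss}$, and the symplectic quotient $X_0=\mu^{-1}(0)/K$ is the complex space $X^{ss}/\!/G$ [7, 18]. An equivariant prequantum line bundle $L$ induces a sheaf $L_0$ on $X_0$.

The cohomological form of "quantization commutes with reduction" is the isomorphism
$$H^k(X,L)^G\cong H^k(X_0,L_0).\tag{1.1}$$
For compact $X$, the case $k=0$ goes back to Guillemin and Sternberg [4] and Sjamaar [18], and the general case is due to Teleman [19], Braverman [2] and Zhang [24]. Wu [21] proved (1.1) for torus actions on a class of non-compact manifolds, using his holomorphic instanton complex [22]. The index version for proper moment maps was established by Ma and Zhang [13] and by Paradan [14].

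In algebraic geometry, (1.1) belongs to a much stronger statement. Following work of Herbst, Hori and Page [9] and Segal [16], Halpern-Leistner [5] and Ballard, Favero and Katzarkov [1] identified the whole derived category of a GIT quotient with a *window* in the equivariant derived category. Thus all sheaves on the quotient, and all Ext groups between them, lift to $X$.

Those proofs use two facts that fail in complex analysis. Coherent algebraic sheaves extend from open subsets, whereas even a holomorphic line bundle on $\mathbb C^2-\{0\}$ need not extend [17]. Coherent sheaves on a quasi-projective variety have resolutions by vector bundles, whereas those on a compact Kähler manifold need not [20].

In this paper we prove the window theorem for all Kähler manifolds with proper moment map. Each Morse stratum of $|\mu|^2$ outside $X^{ss}$ determines a one-parameter subgroup $\lambda_i$, a submanifold $Z_i$ fixed by it, and an integer $\eta_i\ge0$. There may be infinitely many strata. For any integers $w_i$, Theorem 4.2 says that restriction is an equivalence
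$$\{F\in D_G(X)\mid \text{the $\lambda_i$-weights of }F|_{Z_i}\text{ lie in }[w_i,w_i+\eta_i)\text{ for all }i\}\ \xrightarrow{\ \sim\ }\ D_G(X^{ss}).\tag{1.2}$$
Here $D_G$ denotes the equivariant derived category of coherent analytic sheaves. The right side is the derived category of $X_0$ if $K$ acts freely on $\mu^{-1}(0)$. The Kähler class need not be rational.

The main new point is essential surjectivity, which is an extension theorem across the unstable set in any codimension. We prove it first on small invariant neighborhoods of the origin in a representation of $\mathbb C^\times$. The weight bounds make these local extensions unique, so they glue. The weight estimate for local cohomology follows Teleman [19], and the semiorthogonal decompositions follow the pattern of [1, 5]. The use of charts with a $\mathbb C^\times$-action is adapted from the treatment of algebraic stacks in [6]. We do not treat singular $X$ or non-Kähler symplectic manifolds.

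Section 2 collects the facts we need on equivariant sheaves and on the Morse stratification. Section 3 treats $\mathbb C^\times$-actions, and Section 4 contains the main theorem. In Section 5 we return to the instanton complex and to symplectic cuts.

## 2. Review of equivariant sheaves and the Morse stratification

For a complex manifold $X$, let $D(X)$ be the dg category of complexes of $\mathcal O_X$-modules with coherent, locally bounded cohomology. These are the perfect complexes. If $G$ acts holomorphically, put
$$D_G(X)=\lim_p D(G^p\times X).$$
This is the category of perfect complexes on the analytic stack $[X/G]$; see [15] for such stacks. Functors on these categories are derived, and limits are homotopy limits. The category $D_G(X)$ is idempotent complete, and its objects concentrated in degree $0$ are the equivariant coherent sheaves. For a free and proper action, $D_G(X)=D(X/G)$.

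Complexes of sheaves glue over open covers, hence along maps with local sections [12, §6.2]. So if $X'\to X$ is an equivariant surjective submersion with $(p+1)$-fold fiber products $X'_p$, then
$$D_G(X)=\lim_p D_G(X'_p).\tag{2.1}$$

Write $R\Gamma_G(X,F)=R\mathrm{Hom}(\mathcal O_X,F)$, so that $R\mathrm{Hom}(E,F)=R\Gamma_G(X,E^\vee\otimes F)$. We call a class in $H^k(X,F)$ *invariant* if its two pull-backs to $G\times X$ agree.

**Lemma 2.1.** *The $k$-th cohomology of $R\Gamma_G(X,F)$ is the space $H^k(X,F)^G$ of invariant classes.*

*Proof.* Use the spectral sequence with $E_1^{pq}=H^q(G^p\times X,F)$. Since $G$ is Stein, the structure sheaf has no higher direct images under the projection that forgets the last $G$-variable. Integration over $K$ in that variable therefore defines a map $E_1^{p+1,q}\to E_1^{pq}$. For a holomorphic function $f$ on $G$, the integral $\int_Kf(gk)\,dk$ is independent of $g$. So this map is, up to sign, the usual contracting homotopy of group cohomology. Hence $E_2^{pq}=0$ for $p>0$, and $E_2^{0q}=H^q(X,F)^G$. $\square$

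Suppose a central one-parameter subgroup acts trivially on $X$. Then every $F$ is canonically a locally finite sum $\bigoplus_vF_v$ of weight components, and objects of different weights are orthogonal. We write $D_G(X)_v$ for the objects of weight $v$.

If any one-parameter subgroup fixes a submanifold $Z$, the *weights of $F$ along $Z$* are the integers $v$ with $(F|_Z)_v\ne0$. By Nakayama's lemma, they are the weights occurring in the cohomology of the fibers $F|_z$, $z\in Z$. The action on sections is $(ts)(x)=t\,s(t^{-1}x)$. Thus the coordinate on a line of weight $a$ has weight $-a$.

For $\lambda\colon\mathbb C^\times\to G$, let $G^\lambda$ be its centralizer. Let $P$ be the parabolic subgroup of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit as $t\to0$.

**Definition 2.2.** A closed $G$-invariant submanifold $S\subset X$ is a *stratum* if there are a one-parameter subgroup $\lambda$ and a $P$-invariant submanifold $Y\subset S$ such that:

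1. the map $G\times_PY\to S$ is biholomorphic;
2. the $\lambda$-action on $Y$ extends to a holomorphic map $\mathbb C\times Y\to Y$;
3. along $Z=Y^\lambda$, the weights of the normal bundle $N$ of $S$ are negative, with constant sum $-\eta$.

Setting $t=0$ in condition 2 gives a retraction $\pi\colon Y\to Z$. For $z\in Z$, the space $T_zY$ is the part of $T_zX$ of non-negative weight.

Now let $X$ be Kähler with proper moment map. We identify $\mathfrak k^*$ with $\sqrt{-1}\,\mathfrak k$ by an invariant inner product. Signs are chosen so that $\beta\in\sqrt{-1}\,\mathfrak k$ generates the gradient flow of $\langle\mu,\beta\rangle$.

**Proposition 2.3.** *There is a finite or infinite sequence of invariant open sets $X^{ss}=U_0\subset U_1\subset\cdots$ with union $X$ such that $S_i=U_i-U_{i-1}$ is a stratum in $U_i$. If $\lambda_i,Z_i,\eta_i$ are its data, then $\langle\mu,\lambda_i\rangle>0$ on $Z_i$, and every object of $D_G(U_i)$ has finitely many weights along $Z_i$.*

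*Proof.* Let $\mathcal B$ be the set of values of $\mu$ at critical points of $|\mu|^2$ that lie in a fixed closed Weyl chamber. For $\beta\in\mathcal B$, let $G^\beta$ and $P_\beta$ be its centralizer and parabolic subgroup. Let $Z_\beta$ consist of the zeros $z$ of the vector field of $\beta$ for which $\overline{G^\beta z}$ meets $\mu^{-1}(\beta)$. Put
$$Y_\beta=\{x\mid\lim_{t\to-\infty}\exp(t\beta)x\in Z_\beta\},\qquad S_\beta=GY_\beta.$$
The following facts are due to Kirwan [10] for compact $X$ and to Heinzner, Schwarz and Stötzel [8, §§4–6] for proper $\mu$.

- $Z_\beta$ is open in the zero set of $\beta$. The set $Y_\beta$ is a locally closed $P_\beta$-invariant complex submanifold, tangent along $Z_\beta$ to the non-negative eigenspaces of $\beta$.
- $S_\beta$ is a locally closed submanifold, $G\times_{P_\beta}Y_\beta\to S_\beta$ is biholomorphic, and $|\mu|\ge|\beta|$ on $S_\beta$.
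- $X$ is the disjoint union of the $S_\beta$, and $\beta=0$ corresponds to $X^{ss}$. If $\beta'\ne\beta$ and $S_{\beta'}$ meets $\overline{S_\beta}$, then $|\beta'|>|\beta|$.

Bounded subsets of $\mathcal B$ are finite. Indeed, let $x$ be critical with $\mu(x)=\beta$, and let $T'$ be the identity component of its stabilizer in the maximal torus. Then $\beta$ is the constant value of the $T'$-moment map on the component of $X^{T'}$ through $x$. Only finitely many such tori and components arise from the points of a compact set. It follows that the $S_\beta$ form a locally finite family.

The closure of each $G^\beta$-orbit in $Z_\beta$ meets the compact set $Z_\beta\cap\mu^{-1}(\beta)$. Hence any locally finite family of non-empty closed invariant subsets of $Z_\beta$ is finite. This applies to the components of $Z_\beta$, and to the supports of the weight components of an equivariant complex. List the components of the $S_\beta$ with $\beta\ne0$ as $S_1,S_2,\dots$, in order of non-decreasing $|\beta|$. Then $U_i=X^{ss}\cup S_1\cup\dots\cup S_i$ is open, and $S_i$ is closed in it.

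The vector $\beta$ may be irrational. Let $T_\beta$ be the compact torus it generates. Its weights on $\mathfrak g$ and on $TX|_{Z_\beta}$ are finite in number, and no non-zero one vanishes on $\beta$. Choose a cocharacter $\lambda$ of $T_\beta$ on which these weights have the same signs as on $\beta$, and with $\langle\beta,\lambda\rangle>0$. Then $\lambda$ has centralizer $G^\beta$ and parabolic subgroup $P_\beta$, and $\langle\mu,\lambda\rangle=\langle\beta,\lambda\rangle$ on $Z_\beta$. Conditions 1 and 3 of Definition 2.2 follow.

Condition 2 holds near $Z_\beta$, as one sees in coordinates that linearize $T_\beta$. Every point of $Y_\beta$ is carried near $Z_\beta$ by some $\exp(t\beta)$, which commutes with $\lambda$. So condition 2 holds on all of $Y_\beta$, and $Y_\beta^\lambda=Z_\beta$. $\square$

## 3. Extension across the strata of a $\mathbb C^\times$-action

In this section $G=\mathbb C^\times$ and $\lambda$ is the identity, so that $S=Y$. No metric is used.

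Let $V=V^-\oplus V^0\oplus V^+$ be a representation, split by the signs of its weights, and put $V^{\ge0}=V^0\oplus V^+$. Choose coordinates $v_i$ along weight lines, of weights $b_i$. Let $\|v^\pm\|$ be the maximum of $|v_i|^{1/|b_i|}$ over the coordinates of $V^\pm$, and let $\|v^0\|$ be the maximum of $|v_i|$ over those of $V^0$. An empty maximum is $0$. Put
$$\Delta_\epsilon=\{\|v^0\|<\epsilon,\ \|v^\pm\|<\sqrt\epsilon\},\qquad V_\epsilon=\mathbb C^\times\Delta_\epsilon=\{\|v^0\|<\epsilon,\ \|v^+\|\,\|v^-\|<\epsilon\}.$$

Every invariant neighborhood of $0$ contains some $V_\epsilon$. Since $V_\epsilon$ is defined by bounds on finitely many invariant monomials, it is Stein, it is a union of polydiscs centered at $0$, and it is the preimage of an open set $Q_\epsilon\subset V/\!/G$. The set $Y_\epsilon=V_\epsilon\cap V^{\ge0}$ is a stratum in $V_\epsilon$.

Let $x_1,\dots,x_c$ be the coordinates on $V^-$. As functions they have weights $a_1,\dots,a_c>0$, with sum $\eta$. We write $\mathcal O\langle k\rangle$ for the trivial line bundle whose fiber has weight $k$.

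**Lemma 3.1.**

1. *Let $z$ be a fixed point of a $\mathbb C^\times$-manifold $W$, and let $V=T_zW$. For small $\epsilon$ there is an equivariant local biholomorphism $\phi\colon V_\epsilon\to W$ that is injective on $\Delta_\epsilon$, with $\phi(0)=z$ and $d\phi_0=\mathrm{id}$.*
2. *An invariant submanifold of $V_\epsilon$ through $0$ with tangent space $V^{\ge0}$ coincides with $V^{\ge0}$ near $0$.*
3. *After shrinking $\epsilon$, a given $F\in D_G(V_\epsilon)$ is a finite iterated extension of shifts of sheaves $\mathcal O\langle k\rangle$, where $k$ runs over the weights of $F|_0$.*

*Proof.* 1. Averaging a chart over $S^1$ gives an $S^1$-equivariant open embedding $\phi\colon\Delta_\epsilon\to W$. For $v\in\Delta_\epsilon$, the set of $t$ with $tv\in\Delta_\epsilon$ is connected, so $\phi(tv)=t\phi(v)$ on that set. This formula therefore extends $\phi$ to $V_\epsilon$.

2. The submanifold is locally the graph of an $S^1$-equivariant holomorphic map $V^{\ge0}\to V^-$. All its Taylor coefficients vanish, by their weights.

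3. We use induction on the total dimension of $H^*(F|_0)$. If it is zero, then $F$ vanishes on an invariant neighborhood of $0$. Otherwise let $m$ be the top degree of $H^*(F|_0)$. After shrinking $\epsilon$, the complex $F$ is bounded and has no cohomology sheaves above degree $m$. The fiber of $\mathcal H^m(F)$ at $0$ is then $H^m(F|_0)$.

By Cartan's Theorem B and averaging, a non-zero vector of weight $k$ in this fiber lifts to a section of $\mathcal H^m(F)$ of weight $k$. By Theorem B and Lemma 2.1, the section defines a morphism $\mathcal O\langle k\rangle[-m]\to F$. Apply the induction hypothesis to its cone. $\square$

**Proposition 3.2.** *Let $Y$ be a stratum in a $\mathbb C^\times$-manifold $W$.*

1. *If $F\in D_G(W)$ has weights $<\eta$ along $Z$, then $R\Gamma_G(W,F)\to R\Gamma_G(W-Y,F)$ is an isomorphism.*
2. *If $F\in D_G(Y)$ has weights $\le0$ along $Z$, then $R\Gamma_G(Y,F)\to R\Gamma_G(Z,F|_Z)$ is an isomorphism.*

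*Proof.* 1. Let $\mathcal C_p$ be the complex of local cohomology sheaves, along $G^p\times Y$, of the pull-back of $F$ to $G^p\times W$. For an open set $U\subset Z$, put
$$C(U)=\lim_pR\Gamma(G^p\times\pi^{-1}(U),\mathcal C_p).$$
We must show that $C(Z)=0$. Since $C$ is a sheaf of complexes on the manifold $Z$, it suffices to show that its stalks vanish.

Take $\phi$ as in Lemma 3.1.1 at a point $z\in Z$. For small $\epsilon$, Lemma 3.1.2 and invariance give $\phi^{-1}(Y)=Y_\epsilon$. Put $U=\phi(V_\epsilon\cap V^0)$. The action contracts points of $Y_\epsilon$ into $\Delta_\epsilon$ and points of $\pi^{-1}(U)$ into $\phi(\Delta_\epsilon)$. Hence $\phi$ maps $Y_\epsilon$ bijectively onto $\pi^{-1}(U)$. As $\phi$ is a local biholomorphism, $C(U)$ can be computed on $V_\epsilon$.

By Lemma 3.1.3 we may now assume that $F=\mathcal O\langle k\rangle$ with $k<\eta$. For $J\subset\{1,\dots,c\}$, the set $V_J=\{v\in V_\epsilon\mid x_j\ne0\text{ for }j\in J\}$ is Stein. By Lemma 2.1, $C(U)$ is the part of weight $-k$ of the Čech complex
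$$\mathcal O(V_\emptyset)\to\bigoplus_{|J|=1}\mathcal O(V_J)\to\cdots\to\mathcal O(V_{\{1,\dots,c\}}).\tag{3.1}$$

A function on $V_J$ has a Laurent expansion. Split it into parts indexed by $I\subset J$, where $I$ is the set of $j$ for which $x_j$ has negative exponent. The part indexed by $I$ converges on $V_I$, as can be checked on each polydisc in $V_\epsilon$ centered at $0$. Thus (3.1) is a direct sum of complexes indexed by $I$.

The summand indexed by $I$ has the same term for every $J\supset I$, so it is acyclic unless $I=\{1,\dots,c\}$. In that last summand all the $x_j$ have negative exponents, and the other coordinate functions have weights $\le0$. All its monomials therefore have weight $\le-\eta<-k$. Hence $C(U)=0$.

2. The cone of $R\Gamma_G(\pi^{-1}(U),F)\to R\Gamma_G(U,F|_U)$ is again a sheaf in $U$. As before we reduce to $Y=V_\epsilon$ with $V^-=0$, and to $F=\mathcal O\langle k\rangle$ with $k\le0$. If $k<0$, both sides vanish. If $k=0$, both are the space of holomorphic functions of $v^0$. $\square$

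For a stratum of any group action, let $\mathcal W[a,b)$ be the full subcategory of objects whose weights along $Z$ lie in $[a,b)$. It is triangulated and closed under direct summands. If $E,F\in\mathcal W[w,w+\eta)$, then $E^\vee\otimes F$ has weights $<\eta$. So in the situation of Proposition 3.2,
$$\mathcal W[w,w+\eta)\to D_G(W-Y)\quad\text{is fully faithful.}\tag{3.2}$$

We now prove the local extension theorem.

**Proposition 3.3.** *Let $A\in D_G(V_\epsilon-Y_\epsilon)$ and $w\in\mathbb Z$. After shrinking $\epsilon$, the object $A$ is the restriction of an object of $\mathcal W[w,w+\eta)\subset D_G(V_\epsilon)$.*

*Proof.* We may assume $c>0$, since otherwise $V_\epsilon-Y_\epsilon$ is empty. By (3.2), the essential image $\mathcal I$ of $\mathcal W[w,w+\eta)$ is closed under cones and direct summands. Off $Y_\epsilon$, the Koszul complex
$$0\to\mathcal O\langle k+\eta\rangle\to\cdots\to\bigoplus_j\mathcal O\langle k+a_j\rangle\to\mathcal O\langle k\rangle\to0$$
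is exact, and its inner terms have weights strictly between $k$ and $k+\eta$. Induction upward and downward on $k$ shows that $\mathcal I$ contains every $\mathcal O\langle k\rangle$.

The orbit space $B=(V_\epsilon-Y_\epsilon)/G$ is the part of $\mathrm{Proj}\bigoplus_{k\ge0}\mathbb C[V]_k$ lying over $Q_\epsilon$. In particular, $B\to Q_\epsilon$ is projective. For $\epsilon'<\epsilon$, the set $Q_{\epsilon'}$ is relatively compact in $Q_\epsilon$. So after shrinking, $A$ has finitely many non-zero cohomology sheaves. It suffices to treat a single equivariant coherent sheaf $\mathcal F$.

Let $\mathcal F_k$ be the sheaf on $B$ of sections of $\mathcal F$ of weight $k$. Where $x_j\neq0$, the space $B$ is the quotient of the slice $\{x_j=1\}$ by a cyclic group of order $a_j$. There $\mathcal F_k$ is an isotypic summand of the direct image of the restriction of $\mathcal F$ to the slice. Hence $\mathcal F_k$ is coherent.

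Let $a$ be a common multiple of the $a_j$. The same description shows that $\mathcal F$ is generated by the $\mathcal F_k$ for any $a$ consecutive values of $k$. The sheaf $\mathcal O_a$ is a relatively ample line bundle on $B$, with local generators $x_j^{a/a_j}$, and $\mathcal F_{k+ma}=\mathcal F_k\otimes\mathcal O_a^{\otimes m}$.

By the theorem of Grauert and Remmert [3], a sufficiently high twist of a coherent sheaf on $B$ by $\mathcal O_a$ is generated by finitely many sections over a neighborhood of a given point of $Q_\epsilon$. So after shrinking, $\mathcal F$ is a quotient of a finite sum of sheaves $\mathcal O\langle k\rangle$. Repeating this with the kernels, we obtain an exact sequence
$$0\to\mathcal K\to E_r\to\cdots\to E_0\to\mathcal F\to0,\qquad r=\dim V+c,$$
in which each $E_i$ is such a sum.

The manifold $V_\epsilon-Y_\epsilon$ is covered by $c$ Stein open sets, and its local Ext sheaves vanish above degree $\dim V$. By Lemma 2.1, the equivariant group $\mathrm{Ext}^{r+1}(\mathcal F,\mathcal K)$ is zero. The triangle $\mathcal K[r]\to E_\bullet\to\mathcal F$ therefore splits. Since $E_\bullet\in\mathcal I$, we get $\mathcal F\in\mathcal I$. $\square$

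## 4. The derived category of a Kähler quotient

We return to a general $G$ and first consider one stratum. Let $j\colon[S/G]\to[X/G]$ be the inclusion. The retraction induces a map $\pi\colon[S/G]=[Y/P]\to[Z/G^\lambda]$. In a semiorthogonal decomposition $\langle\dots\rangle$, there are no morphisms from a component to an earlier one.

**Theorem 4.1.** *Let $S$ be a stratum in a complex $G$-manifold $X$, and let $w\in\mathbb Z$.*

1. *If $F\in D_G(X)$ has weights $<\eta$ along $Z$, then $R\Gamma_G(X,F)\cong R\Gamma_G(X-S,F)$.*
2. *Restriction is an equivalence $\mathcal W[w,w+\eta)\to D_G(X-S)$.*
3. *The functor $j_*\pi^*$ is fully faithful on each $D_{G^\lambda}(Z)_v$. Its image $\mathcal A_v$ satisfies*
$$\mathcal W[v,b)=\langle\mathcal A_v,\mathcal W[v+1,b)\rangle\qquad\text{for }b>v+\eta.\tag{4.1}$$
*If every object has finitely many weights along $Z$, then*
$$D_G(X)=\langle\dots,\mathcal A_{w-2},\mathcal A_{w-1},\mathcal W[w,w+\eta),\mathcal A_w,\mathcal A_{w+1},\dots\rangle.\tag{4.2}$$

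*Proof.* We first reduce to the group $\mathbb C^\times$. By a *chart* we mean a $\mathbb C^\times$-manifold $W$ with a $\lambda$-equivariant holomorphic map $f\colon W\to X$ such that

- the map $G\times W\to X$, $(g,u)\mapsto gf(u)$, is a submersion;
- $f$ maps $Y_W=f^{-1}(S)$ into $Y$;
- the action on $Y_W$ extends to a holomorphic map $\mathbb C\times Y_W\to Y_W$.

The first condition makes $f$ transverse to $S$. Hence $Y_W$ is a stratum in $W$, with normal bundle $f^*N$ and the same $\eta$. The open set $X-S$ is a chart, with empty stratum.

There is also a chart at each $z\in Z$. Write $T_zS=T_zY\oplus\mathfrak u^-z$, where $\mathfrak u^-$ is the part of $\mathfrak g$ of negative weight. Choose an invariant complement $V$ to $\mathfrak u^-z$ in $T_zX$, so that $V\cap T_zS=V^{\ge0}=T_zY$. Let $f\colon V_\epsilon\to X$ be the restriction of the map of Lemma 3.1.1 for $X$.

The submersion condition holds at $0$. It is open and invariant, so it holds on $V_\epsilon$ for small $\epsilon$. Apply Lemma 3.1.2 to $f^{-1}(S)\subset V$ and to the preimage of $Y$ in $T_zX$. It gives $f^{-1}(S)=Y_\epsilon$ and $f(Y_\epsilon)\subset Y$ for small $\epsilon$. So $V_\epsilon$ is a chart.

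For two charts, put
$$W*W'=\{(u,g,u')\in W\times G\times W'\mid f(u)=gf'(u')\},$$
with the action $t(u,g,u')=(tu,\lambda(t)g\lambda(t)^{-1},tu')$. This manifold submerses to $W$, and we map it to $X$ by $f(u)$. If $f(u)\in S$, then $f(u)$ and $f'(u')$ both lie in $Y$, and condition 1 of Definition 2.2 forces $g\in P$. The preimage of $S$ is thus a closed invariant submanifold of $Y_W\times P\times Y_{W'}$. The action on this product extends to $t=0$, so $W*W'$ is again a chart.

Let $W$ be the disjoint union of $X-S$ and countably many charts $V_\epsilon$ whose fixed sets cover $Z$. Then $G\times W\to X$ is surjective, since its image is open, invariant and contains $Z$ and $X-S$.

Let $G'=G\times\mathbb C^\times$ act on $X$ through $G$, and on $G\times W$ by $(h,t)(g,u)=(hg\lambda(t)^{-1},tu)$. The map $G\times W\to X$ is $G'$-equivariant. Its fiber products are $G\times W_p$, where $W_p=W*\cdots*W$ has $p+1$ factors. Thus (2.1) gives
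$$D_{G'}(X)=\lim_pD_{\mathbb C^\times}(W_p),\qquad D_{G'}(X-S)=\lim_pD_{\mathbb C^\times}(W_p-Y_{W_p}).\tag{4.3}$$
The category $D_G(X)$ is the summand of $D_{G'}(X)$ on which the second factor has weight $0$, and likewise for $X-S$. The weights of a pull-back to $W_p$ are among the weights of $(\lambda,\mathrm{id})$ along $Z$, and for $p=0$ all of these occur.

1. Apply Proposition 3.2.1 to each $W_p$ and pass to the limit in (4.3).

2. Full faithfulness follows from part 1 applied to $E^\vee\otimes F$. Let $A\in D_G(X-S)$. By Proposition 3.3 we can choose the charts so small that the pull-back of $A$ to $W-Y_W$ extends to $W$ with weights in $[w,w+\eta)$. Pulling back further, the same is true on every $W_p$.

By (3.2), the window on $W_p$ is equivalent to a full subcategory of $D_{\mathbb C^\times}(W_p-Y_{W_p})$. These subcategories are preserved by the pull-backs in (4.3). Their limit is therefore the full subcategory of $D_{G'}(X-S)$ of those objects whose components lie in them, and it contains $A$. So $A$ extends to an object of $D_{G'}(X)$ with weights in $[w,w+\eta)$. The summand of this object in $D_G(X)$ is the required extension.

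3. We first show that
$$R\Gamma([Y/P],E)\cong R\Gamma([Z/G^\lambda],E|_Z)\tag{4.4}$$
when $E$ has weights $\le0$ along $Z$. Repeat the construction of (4.3) for the $P$-manifold $Y$ and the $G^\lambda$-manifold $Z$, each serving as its own chart. The two sides of (4.4) become the limits of the $\mathbb C^\times$-equivariant cohomology of $P^p\times Y$ and of its fixed set $(G^\lambda)^p\times Z$. So (4.4) follows from Proposition 3.2.2.

Let $A\in D_{G^\lambda}(Z)_v$, and let $F$ have weights $\ge v$. Adjunction and (4.4), applied to $j^*F^\vee\otimes\pi^*A$, give
$$R\mathrm{Hom}(F,j_*\pi^*A)\cong R\mathrm{Hom}((F|_Z)_v,A).\tag{4.5}$$
By the Koszul resolution in the charts $V_\epsilon$, the restriction $(j_*\pi^*A)|_Z$ is locally $\bigoplus_kA\otimes\wedge^kN^*[k]$. Its weights lie in $[v,v+\eta]$, and the adjunction map identifies its part of weight $v$ with $A$. With (4.5), this proves full faithfulness. It also shows that there are no morphisms to $\mathcal A_v$ from objects with weights $>v$.

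For $F\in\mathcal W[v,b)$, take $A=(F|_Z)_v$. By (4.5), the identity of $A$ gives a morphism $F\to j_*\pi^*A$ that is an isomorphism in weight $v$ along $Z$. If $b>v+\eta$, its cone lies in $\mathcal W[v+1,b)$. This proves (4.1).

One orthogonality in (4.2) remains. Let $E\in\mathcal A_v$ with $v\ge w$, and let $F\in\mathcal W[w,w+\eta)$. Then $E^\vee\otimes F$ has weights $<\eta$ and vanishes off $S$. By part 1, $R\mathrm{Hom}(E,F)=0$.

Finally we check generation. Given $F$, use part 2 to choose $F'\in\mathcal W[w,w+\eta)$ with the same restriction to $X-S$. Both lie in some $\mathcal W[a,b+\eta)$ with $a\le b$. By (4.1) this category is
$$\langle\mathcal A_a,\dots,\mathcal A_{b-1},\mathcal W[b,b+\eta)\rangle.$$
The last components of $F$ and $F'$ agree off $S$, so they are isomorphic by part 2. Hence $F$ lies in the triangulated category generated by $F'$ and the $\mathcal A_v$. $\square$

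We now state the main result, in the notation of Proposition 2.3.

**Theorem 4.2.** *Let $G$ act holomorphically on a Kähler manifold $X$, and suppose that the $K$-action is Hamiltonian with proper moment map. Choose integers $w_i$, and let $\mathcal W\subset D_G(X)$ consist of the objects whose weights along each $Z_i$ lie in $[w_i,w_i+\eta_i)$.*

1. *Restriction is an equivalence $\mathcal W\to D_G(X^{ss})$.*
2. *If $F\in D_G(X)$ has weights $<\eta_i$ along each $Z_i$, then $H^k(X,F)^G\cong H^k(X^{ss},F)^G$ for all $k$.*
3. *If there are finitely many strata, then $D_G(X)$ has a semiorthogonal decomposition into $\mathcal W$ and one copy of $D_{G^{\lambda_i}}(Z_i)_v$ for each $i$ and each $v\in\mathbb Z$.*

*Proof.* 1. Let $\mathcal W_i\subset D_G(U_i)$ be defined by the conditions along $Z_1,\dots,Z_i$. The first $i-1$ conditions depend only on the restriction to $U_{i-1}$. So Theorem 4.1.2 shows that $\mathcal W_i\to\mathcal W_{i-1}$ is an equivalence. The $U_i$ form an increasing open cover of $X$, and therefore
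$$\mathcal W=\lim_i\mathcal W_i\cong\mathcal W_0=D_G(X^{ss}).$$

2. We have $R\Gamma_G(X,F)=\lim_iR\Gamma_G(U_i,F)$, and the transition maps are isomorphisms by Theorem 4.1.1. Now use Lemma 2.1.

3. Apply (4.2) to the last stratum $S_i$. Its middle component is equivalent to $D_G(U_{i-1})$, and we continue by induction. $\square$

**Corollary 4.3.** *Under the assumptions of Theorem 4.2:*

1. *Every equivariant coherent sheaf on $X^{ss}$ extends to an equivariant coherent sheaf on $X$.*
2. *For every coherent sheaf $\mathcal E$ on $X_0$ there is $F\in D_G(X)$, restricting on $X^{ss}$ to the sheaf pull-back of $\mathcal E$, such that*
$$H^k(X,F)^G\cong H^k(X_0,\mathcal E)\qquad\text{for all }k.$$
3. *The restriction $K_0(D_G(X))\to K_0(D_G(X^{ss}))$ is split surjective. If there are finitely many strata, then*
$$K_0(D_G(X))\cong K_0(D_G(X^{ss}))\oplus\bigoplus_iK_0(D_{G^{\lambda_i}}(Z_i)).$$

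*Proof.* For part 1, take the zeroth cohomology sheaf of the extension in $\mathcal W$. Part 3 follows from Theorem 4.2.1 and 4.2.3.

For part 2, recall that the quotient map $\rho\colon X^{ss}\to X_0$ satisfies $(\rho_*\mathcal O)^G=\mathcal O_{X_0}$, and that preimages of small Stein open sets are Stein [7, 18]. By Theorem B and Lemma 2.1, the functor $\mathcal F\mapsto(\rho_*\mathcal F)^G$ on equivariant coherent sheaves is exact, and
$$H^k(X^{ss},\mathcal F)^G\cong H^k(X_0,(\rho_*\mathcal F)^G).\tag{4.6}$$
If $\mathcal F$ is the sheaf pull-back of $\mathcal E$, local presentations of $\mathcal E$ show that $(\rho_*\mathcal F)^G=\mathcal E$. Let $F$ be the extension of $\mathcal F$ given by Theorem 4.2.1 with all $w_i=0$, and apply Theorem 4.2.2. $\square$

**Remark 4.4.** A prequantum line bundle $L$ has weight $-\langle\mu,\lambda_i\rangle<0$ along $Z_i$. So Theorem 4.2.2 and (4.6) give (1.1), with $L_0=(\rho_*L)^G$. This includes [21, Corollary 3.3].

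**Example 4.5.** Properness cannot be dropped. Let $\mathbb C^\times$ act on $X=\mathbb C^2\times\mathbb C^\times$ with weights $(1,1,-1)$ and moment map $\frac12(|x|^2+|y|^2-|z|^2)-1$. The action is free and proper. The functions $a=xz$ and $b=yz$ identify $X/G$ with $\mathbb C^2$ and $X^{ss}/G$ with $\mathbb C^2-\{0\}$.

The line bundle on $\mathbb C^2-\{0\}$ with transition function $\exp(1/ab)$ is non-trivial [17]. It has no coherent extension, because the double dual of an extension would be a line bundle on $\mathbb C^2$. So Corollary 4.3.1 fails for $X$.

## 5. Applications to holomorphic Morse theory and symplectic cuts

The instanton complex of [22] computes the cohomology of an equivariant bundle from the fixed-point set of a torus action. In the non-compact setting considered in [21], the whole category is built from that set.

**Corollary 5.1.** *Let a complex torus $T$ act holomorphically on a Kähler manifold $X$, with moment map $\mu$ and finitely many fixed components $X^T_\alpha$. Suppose that some one-parameter subgroup $\lambda$ has the same fixed points as $T$, and that $\langle\mu,\lambda\rangle$ is proper and bounded below. Then $D_T(X)$ has a semiorthogonal decomposition with one copy of $D(X^T_\alpha)$ for each $\alpha$ and each character of $T$.*

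*Proof.* Add a constant to make $\langle\mu,\lambda\rangle$ positive, and apply Proposition 2.3 to the action of $\lambda$. The semistable set is empty. The strata are the attracting sets of the compact manifolds $X^T_\alpha$. They are $T$-invariant, so they are also strata for $T$.

The induction in Theorem 4.2.3 now decomposes $D_T(X)$ into the categories $D_T(X^T_\alpha)_v$. Each of these is an orthogonal sum of copies of $D(X^T_\alpha)$, one for each character of $\lambda$-weight $v$. $\square$

From now on $G=\mathbb C^\times$ and $\mu$ is proper. For a regular value $a$, we regard $X_a=\mu^{-1}(a)/S^1$ as a complex orbifold. Let $c$ be a critical value and let $F_\alpha$ be the fixed components in $\mu^{-1}(c)$. Write $p_\alpha$ for the sum of the positive weights on the normal bundle of $F_\alpha$, and $-n_\alpha$ for the sum of the negative ones.

**Corollary 5.2.** *Suppose $p_\alpha\ge n_\alpha$ for all $\alpha$. For small $\delta>0$, the category $D(X_{c+\delta})$ has a semiorthogonal decomposition into $D(X_{c-\delta})$ and $p_\alpha-n_\alpha$ copies of each $D(F_\alpha)$. If $p_\alpha=n_\alpha$ for all $\alpha$, the two Kähler quotients are derived equivalent.*

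*Proof.* Let $U$ be the semistable set for $\mu-c$. Let $Y_\alpha^+$ and $Y^-_\alpha$ be the sets of points tending to $F_\alpha$ as $t\to0$ and as $t\to\infty$, respectively. By properness, $\mu$ maps each orbit closure onto a closed interval whose finite endpoints are critical values. Hence $U-\bigcup_\alpha Y^\pm_\alpha$ is the semistable set at level $c\mp\delta$.

Proposition 2.3 at these two levels shows that the $Y^+_\alpha$ are disjoint strata in $U$ for $\lambda(t)=t$, with $\eta=n_\alpha$. Likewise the $Y^-_\alpha$ are disjoint strata for $\lambda(t)=t^{-1}$, with $\eta=p_\alpha$.

By Theorem 4.1.2, $D(X_{c-\delta})$ is equivalent to the subcategory of $D_G(U)$ with weights in $[0,n_\alpha)$ along each $F_\alpha$. Similarly, $D(X_{c+\delta})$ is equivalent to the subcategory with weights in $[n_\alpha-p_\alpha,n_\alpha)$. Now apply (4.1) $p_\alpha-n_\alpha$ times to each $Y^+_\alpha$. The components that split off are supported on $Y_\alpha^+$, so they do not affect the conditions along the other fixed components. $\square$

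Finally, suppose that $S^1$ acts freely on $\mu^{-1}(0)$, and let $X_\pm$ be the symplectic cuts [11]. Each contains $X_0$ as a fixed divisor. Let $\mathcal D_\pm\subset D_G(X_\pm)$ consist of the objects whose restriction to $X_0$ has weight $0$.

**Corollary 5.3.** *There is an equivalence*
$$D_G(X)\cong\mathcal D_+\times_{D(X_0)}\mathcal D_-.$$
*If $F$ corresponds to $F_\pm$, with common restriction $F_0$, there is a long exact sequence*
$$\cdots\to H^k(X,F)^G\to H^k(X_+,F_+)^G\oplus H^k(X_-,F_-)^G\to H^k(X_0,F_0)\to H^{k+1}(X,F)^G\to\cdots.\tag{5.1}$$

*Proof.* Let $U_\pm$ be the union of the orbits that meet $\{\pm\mu>0\}$. These open sets cover $X$ and intersect in $X^{ss}$, so
$$D_G(X)=D_G(U_+)\times_{D(X_0)}D_G(U_-).$$
The description of $X_\pm$ as quotients of $X\times\mathbb C$ identifies $X_\pm-X_0$ with $U_\pm$. The divisor $X_0\subset X_\pm$ has normal weight $\pm1$, so it is a stratum for $\lambda(t)=t^{\mp1}$ with $\eta=1$. Theorem 4.1.2 gives $\mathcal D_\pm\cong D_G(U_\pm)$.

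The open set $X^{ss}\cup X_0\subset X_\pm$ is a line bundle over $X_0$. By the same theorem, an object of $\mathcal D_\pm$ restricts on this set to a pull-back from $X_0$. So restriction to $X^{ss}$ and restriction to $X_0$ define the same functor to $D(X_0)$. This proves the equivalence. Taking morphisms from $\mathcal O_X$ to $F$ gives (5.1). $\square$

**Remark 5.4.** For the prequantum line bundle, (5.1) is the invariant part of the sequence conjectured by Wu and Zhang [23] and established in [21]. Corollary 5.3 shows that this part is exact for every equivariant complex, and that the complex itself is recovered from its two cuts together with their identification along $X_0$.

## References

1. M. Ballard, D. Favero and L. Katzarkov, Variation of geometric invariant theory quotients and derived categories, *J. Reine Angew. Math.* 746 (2019) 235–303.
2. M. Braverman, Cohomology of the Mumford quotient, math.SG/9809146.
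3. H. Grauert and R. Remmert, Bilder und Urbilder analytischer Garben, *Ann. of Math.* 68 (1958) 393–443.
4. V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, *Invent. Math.* 67 (1982) 515–538.
5. D. Halpern-Leistner, The derived category of a GIT quotient, *J. Amer. Math. Soc.* 28 (2015) 871–912.
6. D. Halpern-Leistner, Derived Θ-stratifications and the D-equivalence conjecture, arXiv:2010.01127.
7. P. Heinzner and F. Loose, Reduction of complex Hamiltonian $G$-spaces, *Geom. Funct. Anal.* 4 (1994) 288–297.
8. P. Heinzner, G. W. Schwarz and H. Stötzel, Stratifications with respect to actions of real reductive groups, *Compos. Math.* 144 (2008) 163–185.
9. M. Herbst, K. Hori and D. Page, Phases of $N=2$ theories in $1+1$ dimensions with boundary, arXiv:0803.2045.
10. F. C. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton Univ. Press (1984).
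11. E. Lerman, Symplectic cuts, *Math. Res. Lett.* 2 (1995) 247–258.
12. J. Lurie, *Higher topos theory*, Princeton Univ. Press (2009).
13. X. Ma and W. Zhang, Geometric quantization for proper moment maps: the Vergne conjecture, *Acta Math.* 212 (2014) 11–57.
14. P.-É. Paradan, Formal geometric quantization II, *Pacific J. Math.* 253 (2011) 169–211.
15. M. Porta and T. Y. Yu, Higher analytic stacks and GAGA theorems, *Adv. Math.* 302 (2016) 351–409.
16. E. Segal, Equivalences between GIT quotients of Landau–Ginzburg B-models, *Comm. Math. Phys.* 304 (2011) 411–432.
17. J.-P. Serre, Prolongement de faisceaux analytiques cohérents, *Ann. Inst. Fourier* 16 (1966) 363–374.
18. R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, *Ann. of Math.* 141 (1995) 87–129.
19. C. Teleman, The quantization conjecture revisited, *Ann. of Math.* 152 (2000) 1–43.
20. C. Voisin, A counterexample to the Hodge conjecture extended to Kähler varieties, *Int. Math. Res. Not.* (2002) 1057–1075.
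21. S. Wu, A note on higher cohomology groups of Kähler quotients, math.SG/9809192.
22. S. Wu, On the instanton complex of holomorphic Morse theory, math.AG/9806168.
23. S. Wu and W. Zhang, Equivariant holomorphic Morse inequalities III: non-isolated fixed points, *Geom. Funct. Anal.* 8 (1998) 149–178.
24. W. Zhang, Holomorphic quantization formula in singular reduction, *Commun. Contemp. Math.* 1 (1999) 281–293.
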